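\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\Diff}{\mathrm{D}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\de}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\THEN}{\Rightarrow}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\nabla}
\newcommand{\laplacian}{\triangle}
\newcommand{\mG}{\frk m_G}
\newcommand{\mH}{\frk m_H}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\title[Harmonic jets and harmonic morphisms]{Harmonic jets and harmonic morphisms\\ of sub-Riemannian Lie groups}
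\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 35H20, 58E20, 35A10, 22F30.}
\keywords{Harmonic morphism, sub-Laplacian, sub-Riemannian Lie group, harmonic coordinates.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nicolussi Golo, Pinamonti and Warhurst that characterizes the harmonic morphisms between sub-Riemannian Lie groups.
No potential theory is involved.
Both the smoothness and the structure of harmonic morphisms come from one fact, which we prove by summing a geometric series: a $2$-jet on which the sub-Laplacian vanishes is the jet of a harmonic function.
Finally, we extend this fact beyond Lie groups.
It follows that every sub-Riemannian manifold has harmonic coordinates, and that all harmonic morphisms of sub-Riemannian manifolds are smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

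\section{Introduction}

A continuous map $F$ is called a \emph{harmonic morphism} when $u\circ F$ is harmonic for each harmonic function $u$ on an open subset of the target.
In Riemannian geometry, these are the semiconformal harmonic maps, by a theorem of Fuglede~\cite{Fu78} and Ishihara~\cite{Ish}; the standard reference is~\cite{BW}.
For smooth harmonic morphisms of H\"ormander operators, see Barletta~\cite{Bar} and Dragomir--Lanconelli~\cite{DL}.

The purpose of this note is to give an elementary proof of the following sub-Riemannian counterpart, which is the main result of~\cite{NPW}.
The notation is explained in Section~\ref{sec:groups}.

\begin{thm}[Nicolussi Golo--Pinamonti--Warhurst]\label{thm:A}
Consider sub-Riemannian Lie groups $G$ and $H$, with modular vectors $\mG$ and $\mH$, and a map $F:\Omega\to H$ on an open set $\Omega\subset G$.
Then each of the conditions below implies the other two.
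\begin{enumerate}[label=(\roman*)]
\item\label{it:1}
The map $F$ is a harmonic morphism.
\item\label{it:2}
The map $F$ is of class $C^\infty$ and, for some $\lambda:\Omega\to[0,+\infty)$,
\begin{equation}\label{eq:symmetry}
\laplacian_G(v\circ F)=\lambda^2\cdot(\laplacian_Hv)\circ F
\qquad\forall v\in C^\infty(H).
\end{equation}
\item\label{it:3}
The map $F$ is a $C^\infty$ conformal submersion, of some factor $\lambda:\Omega\to[0,+\infty)$, and
\begin{equation}\label{eq:pde}
\tr_G(\Diff^2F)-\Diff F[\mG]+\lambda^2\,\mH=0
\qquad\text{on }\Omega.
\end{equation}
\end{enumerate}
\end{thm}

The only earlier proof we know of, the one in~\cite{NPW}, has three parts.
Smoothness comes from harmonic coordinates, which are obtained from homogeneity and from Bony's solution of the Dirichlet problem~\cite{Bony}.
Identity~\eqref{eq:symmetry} comes from the theory of Brelot spaces: one needs the theorem of Constantinescu and Cornea~\cite{CC} on pull-backs of superharmonic functions, and the description of the $C^2$ superharmonic functions by the sign of the sub-Laplacian.
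The passage to~\ref{it:3} is \cite[Theorem~A]{KNW}.

We use none of these results.
The first two parts are replaced by a single statement, Proposition~\ref{prop:jets}: \emph{if $\laplacian_Hv(q)=0$, then some harmonic function agrees with $v$ to second order at $q$}.
Its first-order part gives the smoothness of $F$, and its second-order part gives~\eqref{eq:symmetry}.
The third part reduces to a comparison of coefficients in exponential coordinates.
Besides calculus on Lie groups, the proof needs only the convergence of one geometric series.
H\"ormander's theorem serves only to ensure, as in~\cite{NPW}, that harmonic functions are smooth by default.
The proof is completed in Section~\ref{sec:proof}.

Testing a map against harmonic functions with a prescribed $2$-jet is Ishihara's idea~\cite{Ish}; see also \cite[Appendix~A.1]{BW}.
Fuglede~\cite{Fu96} used it for the non-elliptic Laplacian of a semi-Riemannian manifold.
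Producing the test functions from the Cauchy--Kovalevskaya theorem, when the coefficients are analytic, is also a classical device.
Our observation is that it applies to the sub-Laplacian of any Lie group, because it asks for just one non-characteristic hypersurface, and that it settles the regularity of $F$ at the same time.
We include a proof of the case of the Cauchy--Kovalevskaya theorem that we need.

Our second result is not needed for Theorem~\ref{thm:A}.
It shows that analyticity can be dropped at the price of a short approximation argument.

\begin{thm}\label{thm:B}
Let $M$ and $N$ be smooth measured sub-Riemannian manifolds.
\begin{enumerate}[label=(\alph*)]
\item Around each point of $N$ there is a chart whose components are harmonic.
\item A map $F:M\to N$ is a harmonic morphism if and only if it is of class $C^\infty$ and there is $\lambda:M\to[0,+\infty)$ with $\laplacian_M(v\circ F)=\lambda^2\cdot(\laplacian_Nv)\circ F$ for all $v\in C^\infty(N)$.
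\end{enumerate}
\end{thm}

Both the existence of harmonic coordinates and the smoothness of harmonic morphisms are stated as open problems in~\cite{NPW}, where they are settled for harmonically homogeneous $N$.
Earlier, Capogna, Citti, Le Donne and Ottazzi~\cite{CCLO} had constructed charts whose horizontal components are harmonic.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:beyond}.

\section{Sub-Riemannian Lie groups}\label{sec:groups}

The definitions are those of~\cite{KNW,NPW}.
Smooth means $C^\infty$, and $j^2_qv$ is the $2$-jet of $v$ at $q$, that is, the list of its derivatives of order at most two in a chart.

\subsection{Sub-Laplacian}
A \emph{sub-Riemannian Lie group} is a connected Lie group $G$ together with a subspace $V(G)$ that generates its Lie algebra $\frk g$, a scalar product on $V(G)$, and a left Haar measure.
We write $\tilde X$ for the left-invariant vector field determined by $X\in\frk g$, and we fix an orthonormal basis $X_1,\dots,X_m$ of $V(G)$.
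The \emph{horizontal gradient}, the \emph{sub-Laplacian} and the \emph{modular vector} are
\[
\grad_Gu:=\sum_{i=1}^m(\tilde X_iu)\tilde X_i,\qquad
\laplacian_Gu:=\div(\grad_Gu),\qquad
\mG:=\sum_{i=1}^m\tr(\ad_{X_i})X_i .
\]
The flow of $\tilde X$ is right translation by $\exp(tX)$, which pulls back the Haar volume form to its multiple by $\det\Ad_{\exp(-tX)}=e^{-t\tr(\ad_X)}$.
So $\div\tilde X=-\tr(\ad_X)$, and
\begin{equation}\label{eq:laplacian}
\laplacian_G=\sum_{i=1}^m\tilde X_i^2-\widetilde{\mG}.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{eq:square}
\laplacian_G(\tfrac12s^2)=|\grad_Gs|^2+s\,\laplacian_Gs .
\end{equation}

A \emph{harmonic function} is a smooth solution of $\laplacian_Gu=0$ on an open set.
Allowing weaker solutions would change nothing, by H\"ormander's theorem~\cite{Hor}: if smooth vector fields $Z_0,\dots,Z_m$ and their iterated brackets span every tangent space, then a distribution $u$ is smooth wherever $(Z_1^2+\dots+Z_m^2+Z_0)u$ is smooth.

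For the target group $H$, we fix a basis $Y_1,\dots,Y_d$ of $\frk h$ whose first $n$ elements form an orthonormal basis of $V(H)$.
We assume $d\ge1$, and hence $n\ge1$; if $H$ is a point, the three conditions of Theorem~\ref{thm:A} hold with $\lambda=0$.

\subsection{Conformal submersions}
For a smooth map $F:\Omega\to H$, $p\in\Omega$ and $X\in\frk g$, set
\[
\Diff F(p)[X]:=\left.\frac{\diff}{\diff t}\right|_{t=0}F(p)^{-1}F(p\exp(tX))\in\frk h,
\]
and define the $\frk h$-valued functions
\[
A_i:=\Diff F[X_i],\qquad \tr_G(\Diff^2F):=\sum_{i=1}^m\tilde X_iA_i .
\]
The map $F$ is a \emph{conformal submersion of factor} $\lambda\ge0$ if, at each $p$, the restriction $L$ of $\Diff F(p)$ to $V(G)$ takes values in $V(H)$, and its transpose satisfies $|L^Tw|=\lambda(p)|w|$ for all $w\in V(H)$.
This is equivalent to asking that, at each point,
\begin{equation}\label{eq:conformal}
\sum_{i=1}^mQ[A_i,A_i]=\lambda^2\sum_{a=1}^nQ[Y_a,Y_a]
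\quad\text{for all symmetric bilinear forms $Q$ on $\frk h$.}
\end{equation}
Indeed, it is enough to test~\eqref{eq:conformal} on the forms $Q=\xi\otimes\xi$ with $\xi\in\frk h^*$.
For the $\xi$ that vanish on $V(H)$, it says that $A_i\in V(H)$ for all $i$.
Once this holds, and if $\xi|_{V(H)}=\langle w,\cdot\rangle$, the two sides are $|L^Tw|^2$ and $\lambda^2|w|^2$.

\subsection{Exponential coordinates}\label{subs:exp}
Given $q\in H$, we identify $\frk h$ with $\R^d$ through the basis $(Y_j)$ and use the chart $q\exp(y)\mapsto y$.
In this chart the left-invariant field $\tilde Z$ is $y\mapsto\bigl(\frac{1-e^{-\ad_y}}{\ad_y}\bigr)^{-1}Z$, see \cite[Section~1.5]{DK}.
In particular, $\laplacian_H$ has real-analytic coefficients.

For $v$ smooth near $q$, let $v'$ and $v''$ be the differential and the Hessian of $v$ at $y=0$.
The integral curve of $\tilde Z$ through $q$ is the line $t\mapsto tZ$, so $\tilde Zv(q)=v'[Z]$ and $\tilde Z^2v(q)=v''[Z,Z]$.
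By~\eqref{eq:laplacian},
\begin{equation}\label{eq:target}
\laplacian_Hv(q)=\sum_{a=1}^nv''[Y_a,Y_a]-v'[\mH].
\end{equation}

Now let $F$ be smooth with $F(p)=q$, and write $A_i=\sum_jA_i^jY_j$.
The chain rule gives $\tilde X_i(v\circ F)=\sum_jA_i^j\cdot(\tilde Y_jv)\circ F$.
Differentiating once more, we find at $p$
\[
\tilde X_i^2(v\circ F)
=\sum_{j,k}A_i^jA_i^k\,\tilde Y_k\tilde Y_jv(q)+\sum_j(\tilde X_iA_i^j)\,\tilde Y_jv(q)
=v''[A_i,A_i]+v'[\tilde X_iA_i].
\]
Therefore, with all the coefficients evaluated at $p$,
\begin{equation}\label{eq:source}
\laplacian_G(v\circ F)(p)=\sum_{i=1}^mv''[A_i,A_i]+v'\bigl[\tr_G(\Diff^2F)-\Diff F[\mG]\bigr].
\end{equation}

\section{Regularity of harmonic morphisms}\label{sec:regularity}

\subsection{Solutions with a prescribed jet}
In this subsection, $P=\sum_{|\beta|\le2}c_\beta\de^\beta$ is an operator with real-analytic coefficients near $0\in\R^d$ such that the coefficient $c_{2e_1}$ of $\de_1^2$ does not vanish at $0$.
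The following lemma is a linear case of the Cauchy--Kovalevskaya theorem.
Its proof is a form of the classical method of majorants; compare~\cite{Gar}.

\begin{lemma}\label{lem:CK}
If $f$ is analytic near $0$, then $Pw=f$ has an analytic solution near $0$ that is divisible by $y_1^2$.
\end{lemma}

\begin{proof}
After dividing the equation by $c_{2e_1}$, we have $P=\de_1^2-R$, where $R$ is a sum of terms $b_\beta\de^\beta$ with $b_\beta$ analytic, $|\beta|\le2$ and $\beta\neq2e_1$.
Put $E_\alpha:=y^\alpha/\alpha!$, and let $J$ be the operator on power series that integrates twice in $y_1$, that is, $JE_\alpha=E_{\alpha+2e_1}$.
For $0<\epsilon<1$, set $r:=(\epsilon^2,\epsilon,\dots,\epsilon)$ and let $\mathscr A$ be the Banach space of power series $g=\sum_\alpha g_\alpha E_\alpha$ with finite norm
\[
\|g\|:=\sum_\alpha|g_\alpha|\,\frac{r^\alpha}{|\alpha|!}.
\]
Since $|\alpha|!\le d^{|\alpha|}\alpha!$, these series converge for $|y_j|<r_j/d$.
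We need two estimates.

First, $y_jE_\alpha=(\alpha_j+1)E_{\alpha+e_j}$ and $\alpha_j\le|\alpha|$, so multiplication by $y_j$ has norm at most $r_j$ on $\mathscr A$.
Hence multiplication by a convergent series $\sum_\gamma a_\gamma y^\gamma$ has norm at most $\sum_\gamma|a_\gamma|r^\gamma$, which stays bounded as $\epsilon\to0$.
In particular, $f=f\cdot1\in\mathscr A$ for small $\epsilon$.

Second, let $|\beta|\le2$ and $\beta\ne2e_1$.
Then $\de^\beta JE_\alpha$ is either $0$ or $E_{\alpha+2e_1-\beta}$, and $|\alpha+2e_1-\beta|\ge|\alpha|$.
Hence $\de^\beta J$ has norm at most $r_1^2/r^\beta\le\epsilon^4/\epsilon^3=\epsilon$.

It follows that $\|RJ\|<1$ for small $\epsilon$.
Set $g:=\sum_{k\ge0}(RJ)^kf\in\mathscr A$ and $w:=Jg$.
Then $w$ is analytic near $0$, it is divisible by $y_1^2$, and $Pw=g-RJg=f$.
\end{proof}

\begin{proposition}\label{prop:jets}
If $v$ is smooth near $0$ and $Pv(0)=0$, then there is an analytic function $u$ near $0$ with $Pu=0$ and $j^2_0u=j^2_0v$.
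\end{proposition}

\begin{proof}
We may replace $v$ by its Taylor polynomial of degree two.
Let $w$ be given by Lemma~\ref{lem:CK} with $f=Pv$.
As $y_1^2$ divides $w$, the only entry of $j^2_0w$ that might be non-zero is $\de_1^2w(0)$.
But $c_{2e_1}(0)\,\de_1^2w(0)=Pw(0)=Pv(0)=0$.
So $j^2_0w=0$, and we take $u:=v-w$.
\end{proof}

\subsection{Harmonic coordinates}\label{subs:coordinates}
By Section~\ref{subs:exp}, Proposition~\ref{prop:jets} applies to $P=\laplacian_H$ in exponential coordinates at any $q\in H$: indeed, $c_{2e_1}(0)=1$ by~\eqref{eq:target}.
Fix a smooth function $s$ near $q$ with $s(q)=0$ and $|\grad_Hs(q)|=1$, for instance $s=y_1$.
By~\eqref{eq:square}, $\laplacian_H(\frac12s^2)(q)=1$.
Thus, \emph{for every $v$ smooth near $q$, there is a harmonic function $u$ near $q$ with}
\begin{equation}\label{eq:test}
j^2_qu=j^2_q\bigl(v-\laplacian_Hv(q)\cdot\tfrac12s^2\bigr).
\end{equation}

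\begin{corollary}\label{cor:smooth}
Around each point of $H$ there is a chart with harmonic components, and every harmonic morphism $F:\Omega\to H$ is smooth.
\end{corollary}

\begin{proof}
Taking $v=y_j$ in~\eqref{eq:test}, we get harmonic functions $u_j$ with $\diff u_j(q)=\diff y_j(q)$.
So $(u_1,\dots,u_d)$ is a chart near $q$.
If $F(p)=q$, then the functions $u_j\circ F$ are defined near $p$, because $F$ is continuous.
They are harmonic, hence smooth, and so $F$ is smooth near $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Throughout, $p\in\Omega$ is arbitrary and $q=F(p)$.

\smallskip
\ref{it:1}$\THEN$\ref{it:2}.
The map $F$ is smooth by Corollary~\ref{cor:smooth}, so $\laplacian_G(v\circ F)(p)$ depends only on $j^2_qv$.
Given $v\in C^\infty(H)$, choose a harmonic $u$ as in~\eqref{eq:test}.
Since $u\circ F$ is harmonic and $(s\circ F)(p)=0$, formula~\eqref{eq:square} gives
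\[
0=\laplacian_G(u\circ F)(p)=\laplacian_G(v\circ F)(p)-\laplacian_Hv(q)\cdot|\grad_G(s\circ F)(p)|^2 .
\]
This is~\eqref{eq:symmetry} at $p$ with $\lambda(p):=|\grad_G(s\circ F)(p)|$, which does not depend on $v$.

\smallskip
\ref{it:2}$\THEN$\ref{it:1}.
If $u$ is harmonic near $q$, apply~\eqref{eq:symmetry} to a function $v\in C^\infty(H)$ that equals $u$ near $q$.
It shows that $\laplacian_G(u\circ F)=0$ near $p$.

\smallskip
\ref{it:2}$\Leftrightarrow$\ref{it:3}.
As $v$ ranges over $C^\infty(H)$, the pair $(v',v'')$ ranges over all pairs formed by a linear form and a symmetric bilinear form on $\frk h$.
Hence~\eqref{eq:symmetry} holds at $p$ if and only if the terms in $v''$ and the terms in $v'$ of~\eqref{eq:source} are, separately, $\lambda(p)^2$ times those of~\eqref{eq:target}.
For $v''$ this is~\eqref{eq:conformal}, and for $v'$ it is~\eqref{eq:pde}.
\qed

\section{Beyond Lie groups}\label{sec:beyond}

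\subsection{Harmonic jets on sub-Riemannian manifolds}
A \emph{measured sub-Rie\-man\-nian manifold} $N$ is a smooth manifold with a bracket-generating subbundle of $TN$, a smooth scalar product on that subbundle, and a measure $\mu$ with smooth positive density.
Again we may assume $d:=\dim N\ge1$.
In a local orthonormal frame $(Z_a)$ of the subbundle, $\grad_Nu:=\sum_a(Z_au)Z_a$ and $\laplacian_Nu:=\div_\mu(\grad_Nu)$.
Formula~\eqref{eq:square} and H\"ormander's theorem apply to $\laplacian_N$.

The next proof follows a standard pattern in linear PDEs, in which an approximate solution is corrected by means of local solvability.

\begin{proposition}\label{prop:smoothjets}
If $v$ is smooth near $q\in N$ and $\laplacian_Nv(q)=0$, then there is a harmonic function $u$ near $q$ with $j^2_qu=j^2_qv$.
\end{proposition}

\begin{proof}
Choose coordinates $y$ centered at $q$ in which $Z_1=\de_1$, and a small open coordinate cube $U$ around $q$.
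Norms and scalar products without a subscript are those of $L^2(U,\mu)$.

We first construct a right inverse of $\laplacian_N$.
For $\phi\in C^\infty_c(U)$, the one-dimensional Poincar\'e inequality in the variable $y_1$ gives
\[
\|\phi\|^2\le C\|\de_1\phi\|^2\le C\|\grad_N\phi\|^2=-C\langle\phi,\laplacian_N\phi\rangle\le C\|\phi\|\,\|\laplacian_N\phi\|.
\]
Thus $\laplacian_N\phi\mapsto\phi$ is well defined and extends to a bounded operator on $L^2(U,\mu)$.
Its adjoint $K$ satisfies $\langle Kf,\laplacian_N\phi\rangle=\langle f,\phi\rangle$, that is, $\laplacian_NKf=f$ in the sense of distributions.
Fix a closed coordinate ball $B\subset U$ centered at $q$, and let $\mathscr D_B$ be the Fr\'echet space of smooth functions supported in $B$.
By H\"ormander's theorem, $K$ maps $\mathscr D_B$ into $C^\infty(U)$.
This map has closed graph, since $K$ is bounded on $L^2$, and so it is continuous.
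Hence there are $k$ and $C'$ such that
\begin{equation}\label{eq:K}
|j^2_q(Kf)|\le C'\|f\|_{C^k}\qquad\forall f\in\mathscr D_B .
\end{equation}

Next, let $P$ be obtained from $\laplacian_N$ by replacing each coefficient with its Taylor polynomial of degree $k$ at $0$.
Then $Pv(0)=0$ and $c_{2e_1}(0)=|\grad_Ny_1(q)|^2\ge1$.
Proposition~\ref{prop:jets} gives $z$ with $Pz=0$ near $0$ and $j^2_qz=j^2_qv$.
All the derivatives of $\laplacian_Nz=(\laplacian_N-P)z$ of order at most $k$ vanish at $0$, so those of order $\ell\le k$ are $O(|y|^{k+1-\ell})$.

Finally, take $\chi\in C^\infty_c(\R^d)$ equal to $1$ near $0$ and set $f_\delta(y):=\chi(y/\delta)\,\laplacian_Nz(y)$.
For small $\delta>0$ we have $f_\delta\in\mathscr D_B$, and $\|f_\delta\|_{C^k}=O(\delta)$ by the Leibniz rule.
Each function $z-Kf_\delta$ is harmonic in some neighborhood of $q$ and, by~\eqref{eq:K}, its $2$-jet tends to $j^2_qv$ as $\delta\to0$.
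The $2$-jets at $q$ of germs of harmonic functions form a linear subspace of a finite-dimensional space.
This subspace is therefore closed, and so it contains $j^2_qv$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Proposition~\ref{prop:smoothjets} gives~\eqref{eq:test} on $N$, with $s:=y_1/|\grad_Ny_1(q)|$.
The proofs of Corollary~\ref{cor:smooth} and of the equivalence \ref{it:1}$\Leftrightarrow$\ref{it:2} in Section~\ref{sec:proof} use only~\eqref{eq:square} and~\eqref{eq:test}.
They therefore hold word for word with $M$ and $N$ in place of $\Omega$ and $H$.
\qed

\begin{thebibliography}{99}

\bibitem{BW}
P.~Baird and J.~C.~Wood,
\emph{Harmonic morphisms between Riemannian manifolds},
London Math. Soc. Monogr. (N.S.) 29, Oxford University Press, 2003.

\bibitem{Bar}
E.~Barletta,
\emph{H\"ormander systems and harmonic morphisms},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 2 (2003), 379--394.

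\bibitem{Bony}
J.-M.~Bony,
\emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es},
Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{CCLO}
L.~Capogna, G.~Citti, E.~Le Donne and A.~Ottazzi,
\emph{Conformality and $Q$-harmonicity in sub-Riemannian manifolds},
J. Math. Pures Appl. 122 (2019), 67--124.

\bibitem{CC}
C.~Constantinescu and A.~Cornea,
\emph{Compactifications of harmonic spaces},
Nagoya Math. J. 25 (1965), 1--57.

\bibitem{DL}
S.~Dragomir and E.~Lanconelli,
\emph{Subelliptic harmonic morphisms},
Osaka J. Math. 46 (2009), 411--440.

\bibitem{DK}
J.~J.~Duistermaat and J.~A.~C.~Kolk,
\emph{Lie groups},
Universitext, Springer, 2000.

\bibitem{Fu78}
B.~Fuglede,
\emph{Harmonic morphisms between Riemannian manifolds},
Ann. Inst. Fourier 28 (1978), no.~2, 107--144.

\bibitem{Fu96}
B.~Fuglede,
\emph{Harmonic morphisms between semi-Riemannian manifolds},
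Ann. Acad. Sci. Fenn. Math. 21 (1996), 31--50.

\bibitem{Gar}
L.~G{\aa}rding,
\emph{Une variante de la m\'ethode de majoration de Cauchy},
Acta Math. 114 (1965), 143--158.

\bibitem{Hor}
L.~H\"ormander,
\emph{Hypoelliptic second order differential equations},
Acta Math. 119 (1967), 147--171.

\bibitem{Ish}
T.~Ishihara,
\emph{A mapping of Riemannian manifolds which preserves harmonic functions},
J. Math. Kyoto Univ. 19 (1979), 215--229.

\bibitem{KNW}
A.~Kijowski, S.~Nicolussi Golo and B.~Warhurst,
\emph{Equivalence of sub-Laplacians on polarized groups},
arXiv:2501.00576.

\bibitem{NPW}
S.~Nicolussi Golo, A.~Pinamonti and B.~Warhurst,
\emph{Harmonic morphisms of sub-Riemannian Lie groups},
arXiv:2609.04299.

\end{thebibliography}

\end{document}
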